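\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\widetilde{\mathfrak t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\rd}{\mathrm d}
\newcommand{\rk}{\mathrm k}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\no}[1]{{:}#1{:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Highest weight modules of toroidal Lie algebras at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

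\begin{document}

\begin{abstract}
Chen, Li and Yu realized a family of irreducible highest weight modules of nonzero level for an extension $\ft(\fg)^\e$, $\e\in\Z$, of the $2$-toroidal Lie algebra. We remove the restriction on the level. At level zero the free field module is irreducible unless $\fg$ acts trivially and the conformal weight is a triangular number. In these exceptional cases we realize the irreducible modules with symplectic fermions and compute their characters. For $\e\ne1$ we classify the irreducible bounded highest weight modules, which settles a conjecture of the same authors. The realization extends to any number of variables whenever the toroidal Lie algebra itself acts nontrivially.
\end{abstract}

\maketitle

\section{Introduction}

The $(N+1)$-toroidal Lie algebra of a finite-dimensional simple Lie algebra $\fg$ is the universal central extension $(\R\ot\fg)\oplus\K$ of the multiloop algebra over $\R=\C[t_0^{\pm1},\dots,t_N^{\pm1}]$ \cite{MRY}. Its highest weight theory depends on which derivations of $\R$ are adjoined. Billig treated all derivations in \cite{B1} and the divergence zero derivations in \cite{B2}. For $N=1$ and $\e\in\Z$, Chen, Li and Yu \cite{CLY} adjoined the algebra $\D^\e$ of vector fields that preserve $t_0^{-\e}t_1^{-1}dt_0\wedge dt_1$. The resulting algebra $\ft(\fg)^\e$ is the toroidal extended affine Lie algebra when $\e=1$, and was studied in \cite{CLT} when $\e=0$.

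The main theorem of \cite{CLY} realizes irreducible highest weight modules of level $\ell\ne0$ on the tensor product of an affine-Virasoro module and a Fock space. For $\e\ne0,1$, Remark 3.5 of that paper conjectures a classification of the irreducible bounded highest weight modules, proved for $\e=0$ in \cite{CLT}. The hypothesis $\ell\ne0$ is essential to the arguments in \cite{B2,CLT,CLY}, because irreducibility comes from a Heisenberg algebra half of which lies in $\K$. At level zero $\K$ acts trivially. The method of \cite{BB} still gives finite-dimensional weight spaces, but it gives neither a realization nor a character. For a similar reason, the recent classification \cite{Mu} for $\D^1\ltimes\R$ assumes that nonconstant functions act nontrivially.

In this paper we prove the following results.
\begin{itemize}
\item For every $\e$ and every level, including zero, we decide exactly when the tensor product is irreducible. In every reducible case we realize the irreducible highest weight module and find its character (Theorems \ref{main} and \ref{char}).
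\item We prove the conjecture of \cite{CLY}, for any finite-dimensional $\fg$, with a necessary correction at level zero (Theorem \ref{class}). Thus for $\e\ne1$ every irreducible bounded highest weight module is explicitly realized.
\item For every $N$ and $\e$ we obtain irreducible modules whenever $(\R\ot\fg)\oplus\K$ acts nontrivially (Theorem \ref{rank}). For $N\ge2$ we do not settle the remaining case, and we prove no classification.
\end{itemize}

The closest work at level zero concerns the algebra of all vector fields on a torus. After partial results in \cite{BMZ}, Billig and Futorny \cite{BF} showed that the modules of \cite{B1} stay irreducible over this algebra unless they occur in the chiral de Rham complex \cite{MSV}. We take from \cite{BF} the plan of combining singular vectors with a contravariant pairing, and our operators $Q^\pm$ are modelled on the chiral de Rham differential. The subalgebra $\D^\e$ needs a different analysis of singular vectors. We show that a singular vector is determined by one vector in a Virasoro module of central charge $-2$. That vector satisfies quadratic equations, which become bilinear in symplectic fermions and can then be solved.

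Section 2 fixes notation, and Section 3 gives the construction and states the results for $N=1$. Section 4 studies singular vectors. Sections 5 and 6 contain the proofs, and Section 7 treats more variables. Throughout, $\N=\{0,1,2,\dots\}$, generating functions are written $A(z)=\sum_{n\in\Z}A_nz^{-n}$, and
\[
p=1-\e,\qquad \kappa=\tfrac12p(1-p),\qquad \Delta_n=\tfrac12n(n+1).
\]

\section{Toroidal Lie algebras}

\subsection{The Lie algebras $\ft(\fg)^\e$}
Fix $\mu\in\C$ and a Lie algebra $\fg$ with an invariant symmetric form $\langle\cdot,\cdot\rangle$. Put $\rd_i=t_i\partial/\partial t_i$, $\rk_i=t_i^{-1}dt_i$ and $\K=\Omega^1_\R/d\R$. The full toroidal Lie algebra is $(\R\ot\fg)\oplus\K\oplus\operatorname{Der}\R$. Here $\K$ is central in $(\R\ot\fg)\oplus\K$, derivations act on this ideal by Lie derivative, and for $m,n\in\Z^{N+1}$
\begin{align*}
[t^m\ot u,t^n\ot v]&=t^{m+n}\ot[u,v]+\langle u,v\rangle\textstyle\sum_l m_lt^{m+n}\rk_l,\\
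[t^m\rd_i,t^n\rd_j]&=n_it^{m+n}\rd_j-m_jt^{m+n}\rd_i-\mu m_jn_i\textstyle\sum_l m_lt^{m+n}\rk_l.
\end{align*}
Let $\D^\e$ be spanned by the elements
\begin{equation}\label{div}
t_0^jt_1^{r_1}\cdots t_N^{r_N}\sum_{i=0}^N\xi_i\rd_i\qquad\text{with}\qquad (j+p)\xi_0+\sum_{i=1}^Nr_i\xi_i=0,
\end{equation}
and put $\ft=\ft(\fg)^\e=(\R\ot\fg)\oplus\K\oplus\D^\e$.

Until Section 7 we take $N=1$. Then $\D^\e$ is spanned by $t_0^{-p}\rd_0$, the $t_0^j\rd_1$, and
\[
H_{j,r}=(j+p)t_0^jt_1^r\rd_1-rt_0^jt_1^r\rd_0\qquad(j,r\in\Z).
\]
Modulo $\K$ we have $[t_0^i\rd_1,H_{j,s}]=sH_{i+j,s}$ and
\begin{equation}\label{rel}
\begin{split}
[H_{i,r},H_{j,s}]&=((i+p)s-(j+p)r)H_{i+j,r+s},\\
[H_{i,r},t_0^jt_1^s\ot u]&=((i+p)s-jr)\,t_0^{i+j}t_1^{r+s}\ot u.
\end{split}
\end{equation}

\subsection{Highest weight modules}
Grade $\ft$ by $\deg t_0=-1$. Let $\ft_0$ be the part of degree zero, and let $\ft_+$ be spanned by the elements with a positive power of $t_0$. A vector is \emph{singular} if $\ft_+$ kills it. The \emph{top} of a graded module is its lowest component. A \emph{weight} is an eigenvalue of $\rd_1$, and the \emph{level} is the eigenvalue of $\rk_0$.

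For an irreducible $\ft_0$-module $T$, let $\cL(T)$ be the irreducible $\N$-graded $\ft$-module with top $T$. It is also irreducible as an ungraded module, since the highest component of any nonzero vector can be moved into $T$ by an operator that kills the other components. As in \cite{CLY}, we call $\cL(T)$ \emph{bounded} if each graded component is a direct sum of finite-dimensional weight spaces.

Let $U$ be an irreducible $\fg$-module and $\ell,\alpha,\beta\in\C$. Put $\beta'=\beta+\kappa+(\frac{p^2}2-1)\mu\ell$, and let $e^r$ denote the shift $e^a\mapsto e^{a+r}$. The $\ft_0$-module $T(\ell,U,\alpha,\beta)=\bigoplus_{a\in\alpha+\Z}Ue^a$ is defined on $Ue^a$ by
\[
\rd_1=a,\qquad \rk_1=0,\qquad t_1^r\rk_0=\ell e^r,\qquad t_1^r\ot u=ue^r,\qquad H_{0,r}=(pa+r\beta')e^r,
\]
together with $\rd_0=-\beta'$ if $p=0$. Up to a change of parameter, these are the modules $T_{\ell,U,\alpha,b}$ of \cite{CLY}. They are irreducible if $\ell\ne0$ or $U$ is nontrivial.

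For $p\ne0$, $T(0,\C,\alpha,\beta)$ is a tensor density module for the Witt algebra. It is reducible exactly when $\alpha\in\Z$ and $\beta\in\{\Delta_{|p|-1},\Delta_{|p|}\}$, and then it has length two with one trivial factor. For $p=0$ it is reducible exactly when $\beta=0$. Unless $p=\beta=0$, each $e^a$ with $a\ne0$ generates all the others with $a\neq0$, and there is a unique infinite-dimensional irreducible subquotient $T'(\alpha,\beta)$. For $p\ne0$, multiplication by $a$ on $e^a$ gives
\begin{equation}\label{coinc}
T'(\alpha,\Delta_{|p|-1})\cong T'(\alpha,\Delta_{|p|}).
\end{equation}

\section{Realization of irreducible highest weight modules}

\subsection{The construction at level zero}
A module of level $\ell$ and central charge $c$ for the affine-Virasoro algebra of $\fg$ is given by operators $L_n$ and $u_n$, $u\in\fg$, with
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}\,c,\qquad [L_m,u_n]=-nu_{m+n},\\
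[u_m,v_n]=[u,v]_{m+n}+m\delta_{m+n,0}\langle u,v\rangle\ell.
\end{gather*}
Let $M(\ell,U,\beta)$ be the irreducible $\N$-graded module of level $\ell$ and central charge $24\mu\ell-2$ whose top is $U$, with $L_0=\beta$ on $U$.

Consider the Fock space
\[
F_\alpha=\bigoplus_{a\in\alpha+\Z}\C[x_1,x_2,\dots,y_1,y_2,\dots]\,e^a,\qquad \deg x_n=\deg y_n=n.
\]
Write $\partial_n=\partial/\partial x_n$. For $n>0$ put $X_{-n}=x_n$, $Y_{-n}=y_n$, $X_n=n\,\partial/\partial y_n$ and $Y_n=n\partial_n$. Let $X_0$ act on the summand $a$ as the scalar $a$, and let $Y_0=0$. Put
\[
D(z)=\sum_{n>0}z^{-n}\partial_n,\qquad E^r(z)=e^r\exp\Big(r\sum_{n>0}\frac{y_n}nz^n\Big)\exp(-rD(z)).
\]
Then $[X_n,E^r(z)]=rz^nE^r(z)$ and $z\frac d{dz}E^r(z)=rY(z)E^r(z)$. Normal ordering places $X_n$ on the left for $n<0$ and on the right for $n\ge0$.

By \cite[Theorems 3.2 and 3.4]{CLY}, for $\ell\ne0$ there is a $\ft$-module structure on $M(\ell,U,\beta)\ot F_\alpha$ which makes it isomorphic to $\cL(T(\ell,U,\alpha,\beta))$. The next proposition supplies an action for $\ell=0$. The formulas are a specialization of those in \cite{B2,CLY}, and we check them directly.

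\begin{prp}\label{action}
Let $M$ be an $\N$-graded affine-Virasoro module of level $0$ and central charge $-2$. Put $P(z)=\sum_n(n+p)X_nz^{-n}$ and $\widetilde L(z)=L(z)+\kappa$. Then $W(M)=M\ot F_\alpha$ is a $\ft$-module on which $\K$ acts as zero and
\begin{gather*}
\sum_j(t_0^jt_1^r\ot u)z^{-j}=u(z)E^r(z),\qquad
H_r(z):=\sum_jH_{j,r}z^{-j}=\no{(P(z)+r\widetilde L(z))E^r(z)},\\
t_0^j\rd_1=X_j,\qquad t_0^{-p}\rd_0=-L_{-p}-\sum_n\no{X_{-p-n}Y_n}.
\end{gather*}
The top of $W(M(0,U,\beta))$ is $T(0,U,\alpha,\beta)$.
\end{prp}

\begin{proof}
Put $G_r=P+r\widetilde L$, $\tau=w/z$, $\delta=\sum_{n\in\Z}\tau^n$ and $\delta'=\sum_{n\in\Z}n\tau^n$. Put also $g=\tau/(1-\tau)^2$ and $\pi(\tau)=g+p/(1-\tau)$. By Wick's theorem,
\[
H_r(z)H_s(w)=\no{(G_r(z)+s\pi(\tau))(G_s(w)+r\pi(\tau^{-1}))E^r(z)E^s(w)},
\]
expanded in $\tau$. The opposite product is obtained by expanding in $\tau^{-1}$ and reversing the Virasoro operators. For $\pi(\tau)$, $\pi(\tau^{-1})$ and $\pi(\tau)\pi(\tau^{-1})=g^2+2\kappa g$, the differences of the two expansions are
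\[
\delta'+p\delta,\qquad \delta'-p\delta,\qquad \sum_n\tfrac{n^3-n}6\tau^n+2\kappa\delta'.
\]
Since $[L(z),L(w)]=(L(z)+L(w))\delta'-\sum_n\frac{n^3-n}6\tau^n$, we get
\[
[H_r(z),H_s(w)]=\delta'\,\no{(sG_{r+s}(w)+rG_{r+s}(z))E^r(z)E^s(w)}+p(s-r)\delta\,H_{r+s}(w).
\]
Replace $E^r(z)E^s(w)$ by $E^{r+s}(w)$ next to $G_{r+s}(w)$, and by $E^{r+s}(z)$ next to $G_{r+s}(z)$. The total error vanishes to second order at $z=w$, so $\delta'$ kills it. The result is the first relation in \eqref{rel}. The second follows in the same way from
\[
[H_r(z),u(w)E^s(w)]=\delta'(su(w)+ru(z))E^r(z)E^s(w)+ps\,\delta\,u(w)E^{r+s}(w).
\]
The relations among the currents and those involving $X_j$ are immediate.

These computations hold for complex $r$, and $e^{-r}H_{j,r}$ is polynomial in $r$ on each vector. In $\D^\e$ we have $H_{-p,r}=-rt_0^{-p}t_1^r\rd_0$, and the operator assigned to $t_0^{-p}\rd_0$ is the value of $-r^{-1}e^{-r}H_{-p,r}$ at $r=0$. Its relations follow from those of $H_{-p,r}$ on dividing by $-r$ and putting $r=0$. The last assertion is clear.
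\end{proof}

\subsection{Symplectic fermions}
The symplectic fermion vertex superalgebra $\cS$ \cite{K,A} is the exterior algebra on $\psi^\pm_{-i}$, $i>0$. Its modes satisfy
\[
\{\psi_i^+,\psi_j^-\}=i\delta_{i+j,0},\qquad \{\psi_i^\pm,\psi_j^\pm\}=0,\qquad \psi_0^\pm=0.
\]
The conformal vector $\psi^-_{-1}\psi^+_{-1}\one$ has central charge $-2$, and $[L_n,\psi_i^\pm]=-i\psi^\pm_{n+i}$. We grade $\cS$ by $L_0$.

The algebra $\fsl_2$ acts by derivations that commute with the $L_n$, with $\mathsf e\psi^-_i=\psi^+_i$ and $\mathsf f\psi^+_i=\psi^-_i$. We call its weights \emph{charges}. Let $\cS_n$ be the space of $\fsl_2$-highest weight vectors of charge $n$. It is known to be the irreducible Virasoro module generated by
\[
\omega_n=\psi^+_{-1}\cdots\psi^+_{-n}\one,\qquad L_0\omega_n=\Delta_n\omega_n.
\]
Letting all $u_n$ act as zero, we have $\cS_n\cong M(0,\C,\Delta_n)$. On $W(\cS)$ define operators of degree $p$ by
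\[
Q^\pm=\sum_{m\in\Z}X_m\psi^\pm_{-m-p}.
\]

\begin{prp}\label{Q}
The operators $Q^\pm$ commute with $\ft$, and $(Q^\pm)^2=\{Q^+,Q^-\}=0$. The product $Q^+Q^-$ commutes with $\fsl_2$.
\end{prp}

\begin{proof}
We have $\{Q^+,Q^-\}=-\sum_m(m+p)X_mX_{-m-2p}$, which changes sign under $m\mapsto-m-2p$. The squares clearly vanish, and $Q^\pm$ span a doublet for $\fsl_2$.

It remains to show that $Q=Q^\pm$ commutes with $H_r(w)$. Write $\psi=\psi^\pm$. We have $[Q,\no{PE^r}]=rw^{-p}\no{PE^r}\,\psi(w)$. Using $[\psi_i,L(w)]=iw^i\psi(w)$, we also find
\[
[Q,\widetilde LE^r]=-w^{-p}\no{PE^r}\,\psi(w)+rw^{-p}E^rR_p,\qquad
R_p=\sum_{i\le-p}\psi_iw^{-i}\widetilde L(w)+\widetilde L(w)\sum_{i>-p}\psi_iw^{-i}.
\]
So $[Q,H_r(w)]=r^2w^{-p}E^r(w)R_p$. Up to a power of $w$, $R_1$ is the vertex operator of $\psi_{-1}\psi^-_{-1}\psi^+_{-1}\one=0$. Increasing $p$ by one changes $\kappa$ by $-p$, so $R_{p+1}-R_p=-[\psi_{-p},L(w)]w^p-p\psi(w)=0$. Hence all $R_p$ vanish.
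\end{proof}

We therefore have $\ft$-modules
\[
A_n=Q^+Q^-(\cS_n\ot F_\alpha)\subset W(\cS_n)\qquad(n\in\N).
\]

\subsection{The main results}
Call $(\ell,U,\beta)$ \emph{exceptional} if $\ell=0$, $U$ is trivial and $\beta=\Delta_n$ for some $n\in\N$. Put $n'=n$ if $n<|p|$, and $n'=n+1$ if $n\ge|p|$.

\begin{thm}\label{main}
Let $\e\in\Z$ and $\ell,\alpha,\beta\in\C$, and let $U$ be an irreducible $\fg$-module.
\begin{enumerate}
\item The $\ft(\fg)^\e$-module $M(\ell,U,\beta)\ot F_\alpha$ is irreducible if and only if $(\ell,U,\beta)$ is not exceptional. It is then isomorphic to $\cL(T(\ell,U,\alpha,\beta))$.
\item For every $n\in\N$, the module $A_n$ is irreducible and isomorphic to $\cL(T'(\alpha,\Delta_{n'}))$.
\end{enumerate}
\end{thm}

The number $n'$ takes every value except $|p|$. For $p\ne0$ the missing value is covered by \eqref{coinc}. For $p=0$ it gives only one-dimensional tops $T$, and these have $\cL(T)=T$. So the theorem realizes $\cL(T)$ for every irreducible subquotient $T$ of every $T(\ell,U,\alpha,\beta)$.

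Put $\chi_n=\zeta^n+\zeta^{n-2}+\dots+\zeta^{-n}$ and $\varphi=\prod_{i>0}(1-q^i)$. Define power series $\Xi_n(q)$ by
\begin{equation}\label{Xi}
\sum_{n\ge0}\chi_n\,\Xi_n(q)=\frac{\varphi^{-2}\prod_{i>0}(1+\zeta q^i)(1+\zeta^{-1}q^i)-\delta_{p,0}}{(1+\zeta q^{|p|})(1+\zeta^{-1}q^{|p|})}.
\end{equation}

\begin{thm}\label{char}
Grade $A_n$ so that its top has degree $0$. Put $h_n=\Delta_n$ if $n<|p|$, and $h_n=\Delta_{n+1}-|p|$ otherwise. For $a\in\alpha+\Z$, the subspace of weight $a$ has graded dimension $q^{-h_n}\Xi_n(q)$, except when $a=0$ and $n=|p|-1$. In that case it has graded dimension $q^{-h_n}\Xi_n(q)-(1-q^{|p|})^{-1}$.
\end{thm}

\begin{rem}
The Jacobi triple product identity gives closed forms. For $\e=1$, for example,
\[
\Xi_n(q)=\varphi^{-3}\sum_{k\ge0}(-1)^k(2k+1)q^{\Delta_{n+k+1}}.
\]
\end{rem}

\begin{thm}\label{class}
Let $\e\ne1$ and $\dim\fg<\infty$. Then $\cL(T)$ is bounded if and only if $T$ is an irreducible subquotient of some $T(\ell,U,\alpha,\beta)$ with $\dim U<\infty$. Thus the irreducible bounded highest weight modules are the trivial module, the modules $A_n$, and the non-exceptional modules $M(\ell,U,\beta)\ot F_\alpha$ with $\dim U<\infty$.
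\end{thm}

This is the conjecture of \cite{CLY}, except that subquotients must be allowed when the top is reducible.

\section{Singular vectors at level zero}

Throughout this section $M$ is as in Proposition \ref{action}. For a vector $v$, both $e^{-r}H_{j,r}v$ and $e^{-r}(t_0^jt_1^r\ot u)v$ are polynomials in $r$. We use this repeatedly.

\subsection{An irreducibility criterion}

\begin{lem}\label{exist}
Every nonzero graded submodule of $W(M)$ contains a nonzero homogeneous singular vector of nonzero weight.
\end{lem}

\begin{proof}
If the submodule had only the weight $0$, it would be killed by $H_{j,r}$ for $r\ne0$, and hence by $H_{j,0}=(j+p)X_j$. This is impossible, since $X_j$ is injective for $j<0$. So choose $v\neq0$ of weight $a\ne0$ and of least possible degree. For $j>0$ it is killed by $X_j$. It is killed by $H_{j,r}$ and $t_0^jt_1^r\ot u$ for $r\ne-a$, and hence for all $r$.
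\end{proof}

Duals are taken separately in each degree and weight. The dual $M^*$ is again an affine-Virasoro module, in which $L_n$ and $u_n$ act as the transposes of $L_{-n}$ and $-u_{-n}$. The space $F_\alpha$ has a nondegenerate form for which the adjoints of $X_n$, $Y_n$ and $e^r$ are $X_{-n}$, $Y_{-n}$ and $e^{-r}$. The adjoint of $E^r(z)$ is $E^{-r}(z^{-1})$, and that of $P(z)$ is the series $-P(z^{-1})$ formed with $-p$. Restoring the normal order of $X_0$ changes $\kappa$ to $\kappa-p$, which is the value of $\kappa$ at $-p$. Hence the transpose of $H_{j,r}$ is the operator $-H_{-j,-r}$ formed with $-p$. In this sense
\begin{equation}\label{dual}
W(M)^*\ \text{is the module}\ W(M^*)\ \text{for the parameter}\ -p.
\end{equation}

\begin{lem}\label{crit}
Let $A\ne0$ be a graded submodule of $W(M)$ such that $A^*$ is, up to a shift of degrees, a submodule of some $W(M')$ for the parameter $-p$. Suppose that in $A$, and also in $A^*$, singular vectors of nonzero weight occur in only one degree. Let $T$ be the $\ft_0$-module that they generate in $A$, and suppose that each nonzero one generates $T$. Then $T$ is irreducible and $A\cong\cL(T)$.
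\end{lem}

\begin{proof}
Let $m$ be the least degree in which a weight $a\ne0$ occurs in $A$, or equivalently in $A^*$. By the proof of Lemma \ref{exist}, all vectors of degree $m$ and nonzero weight are singular. The annihilator in $A^*$ of the submodule generated by $T$ contains no such nonzero vector, so it is zero by Lemma \ref{exist}. Thus $T$ generates $A$. Since $T$ consists of singular vectors, it is the top of $A$. By Lemma \ref{exist} again, every nonzero graded submodule contains $T$.
\end{proof}

\subsection{The equation of a singular vector}
A singular vector is killed by $X_n$ for $n>0$, so it does not involve the $y_n$. If its weight is $a$, write it as $v(x)e^a$ with $v(x)\in M[x_1,x_2,\dots]$. Put
\[
\Phi(z,r)=\Big(pa+\sum_{n>0}(p-n)x_nz^n+r\widetilde L(z)\Big)\exp(-rD(z))\,v.
\]
Then $H_r(z)\,ve^a=\exp(r\sum_{n>0}y_nz^n/n)\,\Phi(z,r)e^{a+r}$, and the exponential is an invertible power series in $z$. Call a Laurent series in $z$ \emph{regular} if it has no negative powers. We see that $ve^a$ is singular if and only if
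\begin{equation}\label{sing}
\Phi(z,r)\quad\text{and}\quad u(z)\exp(-rD(z))v\quad\text{are regular for all $r$ and all $u\in\fg$}.
\end{equation}

\begin{lem}\label{nontriv}
Suppose that the top of $M$ has no nonzero $\fg$-invariants, and that it contains every vector killed by all $L_j,u_j$ with $j>0$. Then every singular vector of $W(M)$ lies in the top.
\end{lem}

\begin{proof}
The vectors of $M$ killed by all $u_j$ with $j\ge0$ form a graded subspace, stable under $L_j$ and $u_j$ for $j>0$. Its lowest component would lie in the top and be $\fg$-invariant. So this subspace is zero.

By \eqref{sing}, $u_jv=0$ for $j>0$, and $u(z)D(z)v$ is regular. If $n$ is maximal with $\partial_nv\ne0$, the coefficient of $z^{-n}$ gives $u_0\partial_nv=0$. Then all $u_j$ with $j\ge0$ kill $\partial_nv$, a contradiction. So $v\in M$, and \eqref{sing} says that all $L_j,u_j$ with $j>0$ kill $v$.
\end{proof}

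For the rest of this section the $u_n$ act as zero and $L_0$ is the degree plus a constant. Define
\begin{align*}
J&=L_0^2+2\sum_{i>0}L_{-i}L_i,\\
B_n&=2\sum_{i\ge n}L_{n-i}L_i+\sum_{i=1}^{n-1}L_{n-i}L_i+\Big(2\kappa+\sum_{i=1}^{n-1}(p-i)\Big)L_n\qquad(n>0).
\end{align*}

\begin{prp}\label{eval}
Let $p\ne0$ and $a\ne0$. The map $ve^a\mapsto v(0)$ is injective on singular vectors of weight $a$. Its image $\cN_p(M)\subset M$ is graded and independent of $a$. It is stable under $J$ and is killed by all $B_n$.
\end{prp}

\begin{proof}
Rescaling $a$, $r$ and all $x_n$ by a common nonzero factor preserves \eqref{sing}. So the image does not depend on $a$, and we may take $pa=1$. The coefficient of $rz^{-j}$ in $\Phi$ gives
\begin{equation}\label{lin}
L_jv=\partial_jv+\sum_{n>0}(p-n)x_n\partial_{n+j}v\qquad(j>0).
\end{equation}
If $v(0)=0$, then \eqref{lin} shows that all $\partial_j$ kill the terms of $v$ of lowest order in $x$, so $v=0$. This proves injectivity.

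Put $v_0=v(0)$. From \eqref{lin} and its derivatives,
\[
\partial_jv(0)=L_jv_0,\qquad \partial_i\partial_jv(0)=(L_jL_i-(p-i)L_{i+j})v_0.
\]
For $n>0$, the coefficient of $r^2z^{-n}$ in $\Phi$ at $x=0$ is therefore $-\frac12B_nv_0$. Hence $B_nv_0=0$.

Finally, $H_{0,r}\,ve^a=\Phi(0,r)e^{a+r}$ is singular. So the polynomial $\Phi(0,r)|_{x=0}$ takes values in $\cN_p(M)$ for infinitely many $r$, and its coefficients lie in $\cN_p(M)$. The coefficient of $r^2$ is $-\sum_{i>0}L_{-i}L_iv_0$. This gives stability under $J$.
\end{proof}

For $p=0$ the equation is homogeneous in $(x,r)$, so singular vectors are also graded by their polynomial degree in $x$. This case reduces to $p=-1$.

\begin{prp}\label{zero}
Let $p=0$, and let $ve^a\ne0$ be a homogeneous singular vector of polynomial degree $k$. Then $v(1,x_1,x_2,\dots)e^1$ is a nonzero singular vector for $p=-1$. Moreover $v_0=v(1,0,0,\dots)$ is a nonzero element of $\cN_{-1}(M)$, and $Jv_0=((L_0+k)^2-k)v_0$.
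\end{prp}

\begin{proof}
The coefficient of $r^0$ in $\Phi$ is divisible by $z$. Hence
\[
z^{-1}\Phi(z,rz)=\Big(-x_1-\sum_{n>0}(n+1)x_{n+1}z^n+rL(z)\Big)\,v(x_1-r,\,x_2-rz^{-1},\dots)
\]
is regular. Putting $x_1=1+r$ and renaming $x_{n+1}$ as $x_n$ gives \eqref{sing} for $p=-1$, $\kappa=-1$ and $a=1$. The new vector is nonzero by homogeneity, so $v_0\ne0$ by Proposition \ref{eval}.

At $x=(1,0,\dots)$ we have $\partial_1v=kv_0$ and $\partial_1^2v=k(k-1)v_0$. The coefficient of $rz^{-j}$ in $\Phi$ gives $\partial_{j+1}v=-L_jv_0$ for $j>0$. The coefficient of $r^2z^{-1}$ gives $2\sum_{i>0}L_{1-i}\partial_iv=-\partial_1^2v$. Together these give the formula for $Jv_0$.
\end{proof}

\subsection{Solving the equations with fermions}
For $\lambda\notin\Z$, let $\cS^\lambda$ be the twisted $\cS$-module with modes $\psi_i^\pm$, $i\in\pm\lambda+\Z$, generated by a vector killed by $\psi^+_{\lambda+k}$ and $\psi^-_{1-\lambda+k}$ for $k\in\N$. This vector is a Virasoro highest weight vector with $L_0=\lambda(\lambda-1)/2$.

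Up to a polynomial in $L_0$, the operator $J$ is the second quantum KdV integral, whose fermionic form at central charge $-2$ is known \cite{DMS}. The point for us is the factorization of the coefficients of $B_n$.

\begin{lem}\label{ferm}
On $\cS$ and on $\cS^\lambda$ we have $[J,\psi_i^\pm]=-i^3\psi_i^\pm$, and for $n>0$
\[
L_n=\sum_{i+j=n}\psi_i^-\psi_j^+,\qquad B_n=-\sum_{i+j=n}(i-p)(j-p)\psi_i^-\psi_j^+.
\]
\end{lem}

\begin{proof}
In $\cS$ we have $L_{-2}^2\one=\psi^-_{-3}\psi^+_{-1}\one+\psi^-_{-1}\psi^+_{-3}\one=L_{-4}\one-\psi^-_{-2}\psi^+_{-2}\one$. Taking modes gives
\[
\Lambda_n:=\sum_{i\le-2}L_iL_{n-i}+\sum_{i\ge-1}L_{n-i}L_i=\tfrac12(n+2)(n+3)L_n-\sum_{i+j=n}(i+1)(j+1)\psi_i^-\psi_j^+.
\]
For $n=0$ the last sum is normally ordered and the equality holds up to a scalar. Reordering the left side gives $\Lambda_0=J+2L_0$, and for $n>0$
\[
B_n=\Lambda_n+\Big(2\kappa+(n-1)p-\tfrac12n(n-1)-2n-2\Big)L_n.
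\]
Thus $J$ is $\sum_ii^2\,\no{\psi_i^-\psi^+_{-i}}$ plus a scalar. The coefficient of $\psi_i^-\psi_j^+$ in $B_n$ is $np-p^2-ij=-(i-p)(j-p)$.
\end{proof}

\begin{prp}\label{solve}
Let $p\ne0$.
\begin{enumerate}
\item If $\beta\notin\{\Delta_n\mid n\in\N\}$, then $\cN_p(M(0,\C,\beta))$ is the top of $M(0,\C,\beta)$.
\item The vectors $v_0\in\cN_p(\cS)\cap\cS_n$ with $\psi^\pm_{-p}v_0=0$ span a space of dimension at most one. Each is a multiple of $\Omega\,\psi^+_{-i_1}\cdots\psi^+_{-i_n}\one$. Here $i_1,\dots,i_n$ are the first $n$ positive integers other than $|p|$, and $\Omega=\psi^+_{-p}\psi^-_{-p}$ for $p>0$, while $\Omega=1$ for $p<0$.
\end{enumerate}
\end{prp}

\begin{proof}
By Proposition \ref{eval}, $\cN_p(M)$ is killed by $f(\operatorname{ad}J)B_m$ for every polynomial $f$ and every $m>0$. By Lemma \ref{ferm},
\begin{equation}\label{interp}
f(\operatorname{ad}J)B_m=-\sum_{i+j=m}f(3mij-m^3)(i-p)(j-p)\psi_i^-\psi_j^+.
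\end{equation}
On a finite-dimensional subspace only finitely many terms act nontrivially. The number $3mij-m^3$ determines the unordered pair $\{i,j\}$.

(1) Write $\beta=\lambda(\lambda-1)/2$, so that $\lambda\notin\Z$. Then $M(0,\C,\beta)$ is a quotient of the Virasoro module generated by the generating vector of $\cS^\lambda$. No factor $(i-p)(j-p)$ vanishes. So for each graded component of this module we can choose $f$ such that \eqref{interp} equals $L_m$ on it. This identity involves only Virasoro operators, so it passes to the quotient. Hence all $L_m$ with $m>0$ kill $\cN_p(M(0,\C,\beta))$, which proves (1).

(2) By \eqref{interp}, $v_0$ is killed by $\psi_i^-\psi_j^++\psi_j^-\psi_i^+$ whenever $i+j>0$ and $i,j\ne p$. The condition $\psi^\pm_{-p}v_0=0$ means that $v_0=\Omega v_1$, where $v_1$ does not involve $\psi^\pm_{-|p|}$. For large $k$, $v_1$ lies in the exterior algebra $\bigwedge(\C^2\ot\C^k)$ on $\psi^\pm_{-i_1},\dots,\psi^\pm_{-i_k}$.

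The normally ordered operators $\psi_i^-\psi_j^++\psi_j^-\psi_i^+$ with $i,j\in\{\pm i_1,\dots,\pm i_k\}$ give, up to added scalars, the action of $\mathfrak{sp}_{2k}$ on this algebra. Those with $i+j>0$ span the nilradical of a Borel subalgebra. By skew Howe duality \cite[\S3.8]{H}, the multiplicity space of each irreducible $\fsl_2$-module in $\bigwedge(\C^2\ot\C^k)$ is irreducible under $\mathfrak{sp}_{2k}$. So there is one joint highest weight vector of charge $n$, up to a scalar. The vector $\psi^+_{-i_1}\cdots\psi^+_{-i_n}\one$ is one such.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{char}}

\subsection{The non-exceptional modules}
The case $\ell\ne0$ is the theorem of \cite{CLY} quoted above. Let $\ell=0$ and $M=M(0,U,\beta)$, with $(0,U,\beta)$ not exceptional. The top of $W(M)$ is irreducible. By \eqref{dual} and Lemma \ref{crit}, it suffices to show that for every $p$ the singular vectors of nonzero weight in $W(M)$ and in $W(M^*)$ lie in the top.

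If $U$ is nontrivial, Lemma \ref{nontriv} applies to $M$. It applies to $M^*$ too, because $U$ generates $M$ and $\fg U=U$.

If $U$ is trivial, then $M^*\cong M$. For $p\ne0$, apply Propositions \ref{eval} and \ref{solve}(1). For $p=0$, these and Proposition \ref{zero} show that a homogeneous singular vector of polynomial degree $k$ is $x_1^kv_0e^a$, with $v_0$ in the top of $M$. The coefficient of $r^{k+1}z^{-k}$ in $\Phi$ is then $(-1)^k\beta v_0$. Since $\beta\ne0$, we get $k=0$. This proves the ``if'' part of Theorem \ref{main}(1).

\subsection{The action of $Q^\pm$}
Let $\mathcal X$ be the subspace of weight $a$ in $W(\cS)$. It is a module over the exterior algebra $\bigwedge(Q^+,Q^-)$. Characters below record the degree by $q$ and the charge by $\zeta$.

\begin{prp}\label{free}
The module $\mathcal X$ is the direct sum of a free module and a module $Z$ with $Q^+Q^-Z=0$. If $pa\ne0$, then $Z=0$. If $p=0$, then $Z=\C\one e^a$. If $p>0$ and $a=0$, then
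\[
\operatorname{ch}Z=\frac{q^{\Delta_{p-1}}}{1-q^p}\,\chi_{p-1}\,(1+\zeta q^p)(1+\zeta^{-1}q^p).
\]
\end{prp}

\begin{proof}
For $p\ne0$, degree and charge make $\mathcal X$ a sum of double complexes. For $p=0$, use charge and the number of $x$'s minus the number of $y$'s, in each fixed degree. We recall the decomposition of double complexes (cf.\ \cite{St}). Split off a maximal free summand. The remainder $Z$ is killed by $Q^+Q^-$, so it is a sum of finite-dimensional representations of quivers of type $A$. It is thus a sum of finite zigzags, whose vertices have consecutive charges and whose arrows are alternately $Q^+$ and $Q^-$. Let $\mathcal H^\pm$ be the cohomology of $Q^\pm$ on $\mathcal X$. The two ends of the zigzags give a basis of $\mathcal H^+\oplus\mathcal H^-$, where a single vertex counts in both.

If $pa\ne0$, then $\{Q^\pm,\psi_p^\mp\}=\mp pa$, so $\mathcal H^\pm=0$ and $Z=0$. If $p\ge0$, then
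\[
Q^+=\sum_{i>0}\big(x_{i+p}\psi_i^++X_{i-p}\psi^+_{-i}\big),
\]
and the summands act on separate tensor factors. Each $x_{i+p}\psi_i^+$ is a Koszul differential with cohomology $\C1$. The term $X_{i-p}\psi^+_{-i}$ is a de Rham differential with cohomology $\C1$ if $i>p$. It is a Koszul differential with cohomology $\C\psi^+_{-i}$ if $i<p$. For $p=0$ this gives $\mathcal H^+=\C\one e^a$, and $\mathcal H^-=\C\one e^a$ by symmetry, as required.

Now let $p>0$ and $a=0$. Then $\mathcal H^+$ has the basis $x_p^k\omega_{p-1}$, $x_p^k\omega_p$, $k\in\N$, and $\mathcal H^-$ is the same with opposite charges. A zigzag with an even number of vertices has both ends in the same cohomology, say $\mathcal H^+$. Their charges differ by one, so the zigzag is a single arrow, and $Q^-$ acts nontrivially on $\mathcal H^+$. This is impossible, since $Q^-=[\mathsf f,Q^+]$.

So each zigzag has one end in $\mathcal H^+$, of charge $w\in\{p-1,p\}$ and degree $d=\Delta_w+kp$. Its other end lies in $\mathcal H^-$ and has charge of the same parity, which must be $-w$. If $w>0$, the arrow at the first end is $Q^-$, so it leaves that end. The character of the zigzag is therefore $q^d(\chi_w+q^p\chi_{w-1})$, where $\chi_{-1}=0$. Summing over $w$ and $k$ and using $\chi_p+\chi_{p-2}=\chi_1\chi_{p-1}$ gives the result.
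\end{proof}

Let $K_n$ be the joint kernel of $Q^+$ and $Q^-$ in $W(\cS_n)$, so that $A_n\subset K_n$. In a free module the joint kernel is the image of $Q^+Q^-$. Hence $A_n$ and $K_n$ agree in all nonzero weights if $p\ne0$. If $p=0$, they agree in all positive degrees, and $A_n$ vanishes in degree zero.

\subsection{The exceptional modules}
Define a map $\iota$ on the top $T(0,\C,\alpha,\Delta_{n'})$ of $W(\cS_{n'})$ by
\[
\iota=Q^-\quad(n\ge|p|),\qquad \iota=Q^+Q^-\quad(n<p),\qquad \iota=\mathrm{id}\quad(n<-p).
\]
On vectors without $y$'s we have $Q^\pm=a\psi^\pm_{-p}+\sum_{i>0}x_i\psi^\pm_{i-p}$. In the first case this shows that $Q^+$ kills $\omega_{n+1}e^a$, so that $Q^-\omega_{n+1}e^a$ is killed by $Q^\pm$ and by $\mathsf e$. In the third case it shows that $Q^\pm$ kill $\omega_ne^a$. So in all three cases $\iota$ is a $\ft_0$-homomorphism into the singular vectors of $K_n$.

Moreover $\iota(\omega_{n'}e^a)\ne0$ for $a\ne0$. This is seen by putting $x=0$ if $p\ne0$, and from the coefficient of $x_1$ if $p=0$. By the end of the previous subsection, these vectors lie in $A_n$. In particular $Q^+Q^-$ is a nonzero endomorphism of $W(\cS_n)$ with square zero. So $W(\cS_n)$ is reducible, which completes the proof of Theorem \ref{main}(1).

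We claim that for $a\ne0$ every singular vector $ve^a\in A_n$ is a multiple of $\iota(\omega_{n'}e^a)$. If $p\ne0$, evaluating $Q^\pm ve^a=0$ at $x=0$ gives $\psi^\pm_{-p}v(0)=0$. The claim then follows from Propositions \ref{eval} and \ref{solve}(2).

If $p=0$, we may assume that $v\neq0$ is homogeneous and has polynomial degree $k$. Evaluating $Q^\pm ve^a=0$ at $x=(1,0,\dots)$ gives $\psi_1^\pm v_0=0$. By Propositions \ref{zero} and \ref{solve}(2), $v_0$ is a nonzero multiple of $\psi^+_{-2}\cdots\psi^+_{-n-1}\one$, and $v$ is determined by $k$ and $v_0$. Put $h=\Delta_{n+1}-1$. The eigenvalue of $J$ on $v_0$ is $(h+k)^2-k$, and $\iota(\omega_{n+1}e^a)$ shows that it also equals $(h+1)^2-1$. So $k=1$, or else $h=k=0$. The latter gives a vector of degree zero, which is not in $A_n$. This proves the claim.

The space $\cS$ has a nondegenerate symmetric form for which the adjoint of $\psi_i^\pm$ is $\psi^\mp_{-i}$. The adjoints of $L_m$ and $\mathsf e$ are $L_{-m}$ and $-\mathsf f$, so the form is nondegenerate on $\cS_n$ and identifies it with $\cS_n^*$. The adjoint of $Q^+Q^-$ is the operator $Q^+Q^-$ formed with $-p$. The dual of the image of a map is the image of its adjoint. So by \eqref{dual}, $A_n^*$ is the module $A_n$ for the parameter $-p$, up to a shift of degrees. The claim therefore holds for $A_n^*$ as well.

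Lemma \ref{crit} now shows that $A_n\cong\cL(T)$, where $T$ is generated by the vectors $\iota(\omega_{n'}e^a)$ with $a\ne0$. This $T$ is an infinite-dimensional irreducible subquotient of $T(0,\C,\alpha,\Delta_{n'})$, so $T\cong T'(\alpha,\Delta_{n'})$. This proves Theorem \ref{main}(2).

For Theorem \ref{char} we may assume $p\ge0$, by the duality just proved. We have $\operatorname{ch}\mathcal X=\varphi^{-2}\prod_{i>0}(1+\zeta q^i)(1+\zeta^{-1}q^i)$, and Proposition \ref{free} gives
\[
\operatorname{ch}(Q^+Q^-\mathcal X)=q^{2p}\,\frac{\operatorname{ch}\mathcal X-\operatorname{ch}Z}{(1+\zeta q^p)(1+\zeta^{-1}q^p)}.
\]
The coefficient of $\chi_n$ is the graded dimension of the weight $a$ subspace of $A_n$. By the definition of $\iota$, the top of $A_n$ has degree $h_n+2p$. Comparison with \eqref{Xi} finishes the proof.\qed

\section{Proof of Theorem \ref{class}}

The listed modules are bounded by Theorem \ref{main}. Conversely, let $\cL(T)$ be bounded. Its weights lie in a coset $\alpha+\Z$. Write $T_a$ for the weight spaces of $T$, and $\ft_{j,r}$ for the component of $\ft$ of exponent $j$ in $t_0$ and $r$ in $t_1$. Put $\rk_{j,r}=r^{-1}t_0^jt_1^r\rk_0$ for $r\ne0$, and $\rk_{j,0}=-j^{-1}t_0^j\rk_1$ for $j\ne0$.

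We first show that $\dim T_a$ is bounded independently of $a$. Put $m=|p|+1$. For $s\in\Z$, let $T^s$ consist of the vectors in $T_{\alpha+s}$ killed by $\ft_{-m,n}$ for both $n=-s$ and $n=1-s$. These two spaces of operators have dimension $\dim\fg+2$. They map $T_{\alpha+s}$ into the finite-dimensional subspaces of $\cL(T)$ of degree $m$ and weights $\alpha$ and $\alpha+1$. So the codimension of $T^s$ is bounded independently of $s$.

Since $H_{m,r-n}$ kills $T$, the space $[H_{m,r-n},\ft_{-m,n}]$ kills $T^s$. For $r\ne0$,
\begin{align*}
[H_{m,r-n},\rk_{-m,n}]&=(m+p)r\,\rk_{0,r},\\
[H_{m,r-n},t_0^{-m}t_1^n\ot u]&=(pn+mr)\,t_1^r\ot u,\\
[H_{m,r-n},H_{-m,n}]&\equiv(2pn+(m-p)r)H_{0,r}\pmod{\C\rk_{0,r}}.
\end{align*}
As $p\ne0$, each coefficient is nonzero for at least one of our two values of $n$. So $T^s$ is killed by every $\ft_{0,r}$ with $r\ne0$. The vectors of $T_{\alpha+s}$ with this property form a $\ft_0$-submodule. Hence either $T$ has only one weight or all $T^s$ vanish. In both cases the weight multiplicities of $T$ are bounded.

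Next, the central element $\rk_1$ acts on $T$ as a scalar. For $\gamma\in\C$, the elements $h_r=H_{0,r}+\gamma r\,t_1^r\rk_0$ satisfy
\[
[h_r,h_s]=p(s-r)h_{r+s}+(\mu p^2+2\gamma)r^3\delta_{r+s,0}\,\rk_1.
\]
A nonzero Virasoro module with bounded weight multiplicities and scalar central action has central charge zero \cite{Ma}. Choosing $\gamma$ with $\mu p^2+2\gamma\ne0$, we get $\rk_1=0$ on $T$.

Finally, $H_{0,r}\mapsto p\,t^{r+1}\frac d{dt}$ identifies $\ft_0/\C\rk_1$ with $\operatorname{Der}\C[t^{\pm1}]\ltimes(\mathfrak a\ot\C[t^{\pm1}])$, where $\mathfrak a=\fg\oplus\C\rk_0$. We use the following theorem of Cai, L\"u and Wang \cite[\S4]{CLW}; see also \cite{LYZ}. For finite-dimensional $\mathfrak a$, every irreducible weight module of this algebra with bounded multiplicities is a subquotient of a module $\bigoplus_{a\in\alpha+\Z}Ve^a$, where $V$ is a finite-dimensional irreducible $\mathfrak a$-module, $b\in\C$, and
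\[
(u\ot t^r)\,ve^a=(uv)e^{a+r},\qquad t^{r+1}\tfrac d{dt}\,ve^a=(a+rb)ve^{a+r}.
\]
These are the modules $T(\ell,U,\alpha,\beta)$ with $U=V$ and $\beta'=pb$, where $\ell$ is the scalar by which $\rk_0$ acts on $V$. The explicit list now follows from Theorem \ref{main} and \eqref{coinc}.\qed

\section{Toroidal Lie algebras in more variables}

Let $N\ge2$, and let $\fg$ be finite-dimensional and simple. Let $U$ and $V$ be finite-dimensional irreducible modules for $\fg$ and $\fsl_N$. Let $M$ be the irreducible $\N$-graded module for the affine-Virasoro algebra of $\fg\oplus\fsl_N$ with top $U\ot V$, on which $L_0=\beta$. We take the levels to be $\ell$ for $\fg$ and $1-\mu\ell$ for the trace form of $\fsl_N$, and the central charge to be
\[
c_N=12(1-\tfrac1N)+12\mu\ell(1+\tfrac1N)-2N.
\]
For $\alpha\in\C^N$ put $F_\alpha=F_{\alpha_1}\ot\dots\ot F_{\alpha_N}$, with fields $X^i(z)$, $Y^i(z)$ and $E^r(z)$, $r\in\Z^N$. For $\e=1$ and $\ell\ne0$ the next theorem is due to Billig \cite{B2}, and the construction of the action follows his method.

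\begin{thm}\label{rank}
For all $\e\in\Z$ and $\ell,\beta\in\C$, the space $M\ot F_\alpha$ is a highest weight type $\ft(\fg)^\e$-module of level $\ell$, graded by $\N$. It is irreducible if $\ell\ne0$ or $U$ is nontrivial.
\end{thm}

\begin{proof}
We recall the theorem of \cite{B1} from \cite[Theorems 4.1 and 4.2]{B2}. Take Virasoro operators $\mathsf L_n$ of central charge $12\mu\ell-2N$. Extend the $\fsl_N$-currents to $\mathfrak{gl}_N$-currents $e_{li}(z)$ by adjoining the current $I(z)$ of the identity matrix, with
\[
[I_m,I_n]=mN(1-\mu\ell)\delta_{m+n,0},\qquad [\mathsf L_m,I_n]=-nI_{m+n}-\tfrac N2(m^2+m)\delta_{m+n,0}.
\]
Let $\widetilde M$ be a generalized Verma module for this algebra with top $U\ot V$. Put $Z^i=X^i+\sum_lr_le_{li}$. For $\ell\ne0$, the full toroidal Lie algebra acts on $\widetilde M\ot F_\alpha$. In our conventions, $t_0^jt^r\rk_0$, $t_0^jt^r\rk_i$, $t_0^jt^r\ot u$, $t_0^jt^r\rd_i$ and $-t_0^jt^r\rd_0$ act as the coefficients of $z^{-j}$ in
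\[
\ell E^r,\qquad \ell Y^iE^r,\qquad uE^r,\qquad \no{Z^iE^r},\qquad
\no{\Big(\mathsf L+\sum_iY^iZ^i+\mu\ell\Big(\sum_ir_i\,z\tfrac d{dz}Y^i-\tfrac12\Big)\Big)E^r},
\]
where $1\le i\le N$. In a Poincar\'e--Birkhoff--Witt basis all matrix entries are polynomial in $\ell$, so these formulas define an action for $\ell=0$ as well.

In the action of an element \eqref{div}, the terms that contain $I$ add up to $-\xi_0\sum_n\frac{n+p}NI_nE^r_{j-n}$. So $\mathsf L$ and $I$ enter only through
\[
L_n=\mathsf L_n+\tfrac{n+p}NI_n+\gamma\delta_{n,0}.
\]
For a suitable constant $\gamma$, these operators and the currents of $\fg\oplus\fsl_N$ satisfy the affine-Virasoro relations with central charge $c_N$. With a suitable eigenvalue of $\mathsf L_0$ on the top, $M$ is a subquotient of $\widetilde M$ for this subalgebra. Hence the action of $\ft$ passes to $M\ot F_\alpha$.

Assume that $\ell\ne0$ or that $U$ is nontrivial. A singular vector is killed by $t_0^j\rd_i=X^i_j$ for $j>0$, so it does not involve the $y$'s. It does not involve the $x$'s either. For $\ell\ne0$ this follows from $t_0^j\rk_i=\ell Y^i_j$. For $\ell=0$ it follows from the proof of Lemma \ref{nontriv}, applied to each variable $t_i$. So a singular weight vector has the form $we^a$ with $w\in M$, and $u_jw=0$ for $j>0$.

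For any $w\in M$ and $j\ne0$, apply the element \eqref{div} to $we^a$. The component of the result in $Me^{a+r}$ is
\begin{equation}\label{comp}
\big((r\xi)_j-\xi_0L_j\big)w\,e^{a+r},
\end{equation}
where $r\xi$ is the traceless part of $\sum_{l,i\ge1}r_l\xi_ie_{li}$. The matrices $r\xi$ that occur with $\xi_0=0$ span $\fsl_N$. So if $we^a$ is singular, all positive modes kill $w$, and $w$ lies in the top.

Now consider a homogeneous functional in $M^*\ot F_\alpha$ that vanishes on the images of all degree-raising elements of $\ft$. The transposes of $X^i_j$, $Y^i_j$ and $u(z)E^r(z)$ have the same form as before, so the functional is $w^*e^a$ with $w^*\in M^*$. By \eqref{comp} for $j<0$, $w^*$ vanishes on the images of all negative modes in $M$. It is therefore supported on the top, and so the top generates $M\ot F_\alpha$.

Finally, consider a nonzero $\ft_0$-submodule of the top. The operators $\rd_i$, $t^r\ot u$ and $t^r\rk_0$ show that it is $\bigoplus_a(U\ot V')e^a$ for a subspace $V'\subset V$. The elements \eqref{div} with $j=\xi_0=0$ show that $V'$ is $\fsl_N$-stable, so $V'=V$. Thus the top is irreducible, generates the module, and contains every singular vector. This proves the theorem.
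\end{proof}

\end{document}
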